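# A short proof of the Erdős–Pósa theorem for odd cycles through prescribed vertices in highly connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joos proved that for every vertex set $S$, a $50k$-connected graph has either $k$ disjoint odd cycles meeting $S$ or at most $2k-2$ vertices that hit all such cycles. If $|S|\ge k$ and the $k$ cycles do not exist, then deleting at most $3k-3$ vertices makes the graph bipartite. We give a short direct proof. It uses neither a parity linkage theorem nor the packing theorem for odd $A$-paths, and it does not treat nearly bipartite graphs separately. It needs only connectivity $10k$ and minimum degree $50k$.

## 1. Introduction

Graphs are finite and simple, $k$ is a positive integer, and "disjoint" means vertex-disjoint. An *$S$-cycle* is a cycle containing a vertex of $S$. We prove the following theorem.

**Theorem 1 (Joos [3]).** *Let $G$ be a $50k$-connected graph and let $S\subseteq V(G)$. Then at least one of the following holds.*

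1. *$G$ contains $k$ disjoint odd $S$-cycles.*
2. *There is a set $X$ of at most $2k-2$ vertices such that $G-X$ has no odd $S$-cycle. Moreover, if $|S|\ge k$, there is a set $Y$ of at most $3k-3$ vertices such that $G-Y$ is bipartite.*

(The arXiv version of [3] misprints $G-Y$ as $G-X$ in the last clause.)

### Previous work

For $S=V(G)$, Thomassen [10] proved the Erdős–Pósa property of odd cycles in graphs of sufficiently large connectivity. Rautenbach and Reed [8] showed that linear connectivity suffices. The bound was lowered to $24k$ by Kawarabayashi and Reed [4] and to $31k/2$ by Kawarabayashi and Wollan [5].

For general $S$, the only proof I know is that of [3]. It first extends the parity linkage theorem of [4], using "nice" partitions derived from a minimum odd cycle cover. This takes two separate arguments.

- If the cover has fewer than $8k$ vertices, the paths are built in the bipartite remainder.
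- Otherwise one finds a highly linked bipartite subgraph. The odd $A$-paths theorem of Geelen, Gerards, Reed, Seymour and Vetta [1] gives $3k$ parity-breaking paths for this subgraph. Up to $2k$ of them are then sacrificed to connect the terminals to it.

The resulting linkage theorem is applied twice, the second time in an auxiliary graph with duplicated vertices. The two bounds of Theorem 1 are then deduced separately. The later parity linkage argument of Norin and Song [7] also uses the odd $A$-paths theorem.

### What is new

We prove the following strengthening directly.

**Theorem 2.** *Let $G$ be a $10k$-connected graph of minimum degree at least $50k$, and let $S\subseteq V(G)$ with $|S|\ge k$. Then $G$ contains $k$ disjoint odd $S$-cycles, or there is a vertex set $Y$ such that $G-Y$ is bipartite and*
$$|Y|\le \max\{2k-2,\ 4k-3-|S|\}.$$

Theorem 1 follows at once. The bound on $|Y|$ is at most $3k-3$. Take $X=S$ if $|S|\le 2k-2$, and $X=Y$ otherwise.

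The main contribution is the proof. We fix a linked bipartite subgraph $L$ and colour every other vertex by a majority vote among the paths of one fan to $L$. A single rerouting argument then extends *any* $k$ disjoint monochromatic edges to $L$, together with two paths from each of $k$ prescribed vertices. All $k$ parity-breaking paths survive, so a maximal matching gives the sharp bounds.

This removes the odd $A$-paths theorem, the parity linkage theorem with its two cases, the nice partitions and the auxiliary graph. The colouring serves as a cheap substitute for a highly connected *spanning* bipartite subgraph, whose existence is a conjecture of Thomassen (see [2]).

Several ingredients are borrowed:

- Closing up paths inside a linked bipartite subgraph follows [3, 4].
- Lemma 3 is Mader's counting argument [6], written out in full.
- Minimising the number of edges outside a fixed family of paths is a standard rerouting device. A version of it appears in [3].
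- The final use of a maximal matching is as in [3]. For $50k$-connected graphs, the bound in Theorem 2 can also be derived from the matching lemma there.

## 2. Tools

We quote two results. Neither involves parity, and the proof in [3] also relies on Menger's theorem and on [9].

**Fan lemma (a standard form of Menger's theorem).** *Let $G$ be $t$-connected, let $A$ be a set of at least $t$ vertices, and let $v\notin A$. Then there are $t$ paths from $v$ to $A$ that pairwise share only $v$, each meeting $A$ only in its last vertex.*

A graph is *$t$-linked* if it has at least $2t$ vertices and any $t$ disjoint pairs of vertices can be joined by $t$ disjoint paths, one for each pair. The same then holds for fewer than $t$ pairs.

**Linkage theorem (Thomas and Wollan [9]).** *Every $2t$-connected graph with $n$ vertices and at least $5tn$ edges is $t$-linked.*

We write $|H|$ and $e(H)$ for the numbers of vertices and edges of a graph $H$.

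**Lemma 3.** *Every graph of minimum degree at least $48k$ has a bipartite $2k$-linked subgraph with more than $40k$ vertices.*

*Proof.* A maximum cut contains at least half of the edges. Hence there is a bipartite subgraph $L$ with
$$|L|\ge 8k\qquad\text{and}\qquad e(L)>12k(|L|-4k).$$
Choose one with $n=|L|$ minimum. From $n^2/4\ge e(L)>12k(n-4k)$ we get $(n-8k)(n-40k)>0$, so $n>40k$. Every vertex of $L$ has degree greater than $12k$ in $L$, since otherwise we could delete it.

Suppose that $L$ is not $4k$-connected. Then $L=L_1\cup L_2$, where $L_1$ and $L_2$ share fewer than $4k$ vertices and each has a vertex outside the other. The degree bound gives $12k<|L_i|<n$. By minimality,
$$e(L)\le e(L_1)+e(L_2)\le 12k(|L_1|+|L_2|-8k)<12k(n-4k),$$
a contradiction. So $L$ is $4k$-connected, and $e(L)>12k(n-4k)\ge 10kn$. By the linkage theorem, $L$ is $2k$-linked. ∎

## 3. The main argument

Given a colouring $c:V(G)\to\mathbb Z_2$, call an edge *bad* if its ends have the same colour. Call a path *twisted* if it has an odd number of bad edges. The colour changes exactly along the edges that are not bad. Hence a $u$–$v$ path of length $\ell$ is twisted if and only if $\ell+c(u)+c(v)$ is odd. Likewise, a cycle is odd if and only if it has an odd number of bad edges.

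**Proposition 4.** *Let $G$ be a $10k$-connected graph of minimum degree at least $50k$, and let $S$ be a set of at most $2k$ vertices. Then there is a colouring $c:V(G)\to\mathbb Z_2$ with the following property. If $s_1,\dots,s_k\in S$ are distinct and $e_1,\dots,e_k$ are disjoint bad edges with $s_j\notin e_i$ for all $i\ne j$, then $G$ has disjoint odd cycles $C_1,\dots,C_k$ with $s_i\in V(C_i)$.*

*Proof.* **Step 1: the colouring.** By Lemma 3, $G-S$ has a bipartite $2k$-linked subgraph $L$ with more than $40k$ vertices. Colour $V(L)$ so that no edge of $L$ is bad. (The subgraph $L$ need not be induced.)

For each $v\notin V(L)$, take a fan of $10k$ paths from $v$ to $V(L)$. Each of these paths is untwisted for exactly one value of $c(v)$, whatever the colours of its inner vertices. Choose $c(v)$ so that at least $5k$ of them are untwisted, and call these untwisted paths the *spokes* of $v$.

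**Step 2: extending paths to $L$.** Let $s_i$ and $e_i$ be as in the statement, and call $s_1,\dots,s_k$ the *roots*. A *frame* is a family of paths $P_1,\dots,P_k,Q_1,\dots,Q_k$ in $G$ such that:

- **(a)** $s_i$ is an inner vertex of $P_i$, and $Q_i$ is twisted, for each $i$;
- **(b)** the paths are pairwise disjoint, except that $P_i$ and $Q_i$ may share the vertex $s_i$;
- **(c)** no inner vertex of any of the paths lies in $L$.

Frames exist. Take $Q_i=e_i$ and $P_i=x_is_iy_i$, choosing previously unused neighbours $x_i,y_i$ of $s_i$ greedily. This is possible because at most $5k$ vertices are involved.

By (a) and (b), the $4k$ ends of the paths of a frame are distinct. Call an end *loose* if it is not in $L$.

*Claim. Some frame has no loose end.*

Take a frame whose set $D$ of loose ends is as small as possible, and suppose that $v\in D$. Let $F$ be the union of the spokes of $v$. Among the frames whose set of loose ends is $D$, choose one with the fewest edges outside $F$.

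There are at most $5k-1$ ends and roots other than $v$, so some spoke $R$ of $v$ contains none of them. Let $a$ be the end of $R$ in $L$. Then $a$ is not an end of the frame, so by (c) it is not on the frame at all. Follow $R$ from $a$ to the first vertex $w$ on the frame, and call this subpath $R'$.

If $w=v$, append $R$ to the path of the frame that ends at $v$. Since $R$ is untwisted, this gives a frame with fewer loose ends, a contradiction.

So $w\ne v$. Then $w$ is neither an end nor a root. It therefore lies on exactly one path $T$ of the frame, as an inner vertex. Split $T$ at $w$ into two subpaths $T'$ and $T''$, named as follows.

- If $T=P_i$, let $T'$ be the subpath containing $s_i$.
- If $T=Q_i$, let $T'$ be the subpath for which $T'\cup R'$ is twisted. It exists because exactly one of the two subpaths is twisted.

Replacing $T$ by $T'\cup R'$ gives a frame. Its ends are the same as before, except that the end $b$ of $T$ on $T''$ is replaced by $a\in V(L)$. By the minimality of $|D|$ we have $b\in V(L)$, and the set of loose ends is still $D$.

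The discarded path $T''$ avoids $v$. Indeed, its ends $w$ and $b$ differ from $v$. Also, as $v$ is an end of the frame, (a) and (b) allow it to be an inner vertex of $T$ only if $T=P_i$ and $v=s_i$. In that case we put $v$ on $T'-w$.

Now $R-v$ is a component of $F-v$, and it contains $w$ but not $b$. Hence $T''$ has an edge outside $F$. Since $R'\subseteq F$, the new frame has fewer edges outside $F$. This contradiction proves the claim.

**Step 3: closing the cycles.** Take a frame with no loose end. For each $i$, select one or two paths and pair up their ends as follows.

- If one of $P_i,Q_i$ is twisted and contains $s_i$, select one such path and pair its two ends. This path has length at least two, since $s_i\notin V(L)$.
- Otherwise $P_i$ is untwisted and disjoint from the twisted path $Q_i$. Select both, and pair the two ends of $P_i$ with the two ends of $Q_i$.

The selected paths are pairwise disjoint and meet $L$ exactly in their ends. These ends form at most $2k$ disjoint pairs, which we join by disjoint paths in $L$. Together with the selected paths, this gives disjoint cycles $C_1,\dots,C_k$ with $s_i\in V(C_i)$. No edge of $L$ is bad, so each $C_i$ has an odd number of bad edges and is therefore odd. ∎

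## 4. Proof of Theorem 2

By passing to a subset of $S$, we may assume that $k\le |S|\le 2k-1$. Take the colouring $c$ from Proposition 4. Choose $Z\subseteq S$ with $|Z|=2k-1-|S|$, and let $M$ be a maximal matching of bad edges in $G-Z$.

Suppose that $|M|\le k-1$, and put $Y=Z\cup V(M)$. Then $G-Y$ has no bad edge, so it is bipartite. Also $|Y|\le |Z|+2k-2=4k-3-|S|$, as required.

Otherwise take $k$ edges of $M$. Since $|S\setminus Z|=2(|S|-k)+1$, at most $|S|-k$ of them have both ends in $S$. Discard from $S$ one end of each such edge, and choose $s_1,\dots,s_k$ among the remaining vertices of $S$. Each of our $k$ disjoint edges contains at most one chosen vertex. We can therefore number them $e_1,\dots,e_k$ so that $s_j\notin e_i$ for $i\ne j$. Proposition 4 gives $k$ disjoint odd $S$-cycles. ∎

This completes the proof of Theorems 1 and 2.

**Remark (sharpness).** A variant of the example in [3] shows that the bound on $|Y|$ in Theorem 2 is best possible for every value of $|S|\ge k$, however large the connectivity.

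Let $|S|=k+j$ with $0\le j\le k-1$. Inside one side of a large complete bipartite graph, add a clique on $S$ and a disjoint clique $K$ on $2(k-j)-1$ vertices. Every odd cycle uses an added edge. Among $k$ disjoint odd $S$-cycles, at most $k-j-1$ could use an edge of $K$. So at least $j+1$ would contain two vertices of $S$, which needs $|S|\ge k+j+1$. Hence there are no such cycles.

To destroy all triangles without deleting the whole other side, one must delete all but one vertex of each clique. This takes
$$(k+j-1)+(2k-2j-2)=4k-3-|S|$$
vertices. For $|S|\ge 2k$, add instead a single clique on $2k-1$ vertices. Then there are no $k$ disjoint odd cycles, and $2k-2$ deletions are needed.
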